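\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\set}[2]{\{#1\;:\;#2\}}
\allowdisplaybreaks

\begin{document}
\title{Analytic approximation in pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two approximation theorems for a Banach space $X$ that has an
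equivalent real analytic norm. If $X$ is separable, then every equivalent
norm on $X$ can be approximated by real analytic norms (Theorem
\ref{norms}). This settles the analytic case of the approximation problem
for norms, whose $C^k$ case was solved by H\'ajek and Talponen. If $X$ has
arbitrary density, then every continuous map on an open subset of $X$ can
be finely approximated by real analytic maps (Corollary \ref{maps}). Both
proofs glue together countably many pieces, all but finitely many of which
are inactive near any given point. The last section contains examples to
which the earlier theorems do not apply.
\end{abstract}
\maketitle

\section{Introduction}

All Banach spaces below are real and non-zero, and \emph{analytic} means
real analytic. A norm is called analytic if it is so away from the origin.
The spaces $L_p$, for even $p$, have such norms, and so does every separable
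isomorphically polyhedral space \cite{DFH2}. We ask how much can be
approximated once a single analytic norm is available.

\begin{definition}
A norm $\n{\cdot}$ on $X$ can be \emph{approximated by analytic norms} if,
for each $\eps>0$, some analytic norm lies between $\n{\cdot}$ and
$(1+\eps)\n{\cdot}$.

The space $X$ \emph{admits analytic approximation} if, for every open set
$\Omega\subset X$, every Banach space $Y$ and all continuous maps
$f:\Omega\to Y$ and $\eps:\Omega\to(0,\infty)$, there is an analytic map
$g:\Omega\to Y$ with $\n{f(x)-g(x)}<\eps(x)$ for all $x\in\Omega$.
\end{definition}

The problem of approximating norms by smoother ones is raised in
\cite[pp.\ 206--207]{DGZ}. Deville, Fonf and H\'ajek showed that all
equivalent norms can be approximated by analytic norms in $\ell_p$ and
$L_p[0,1]$, for even $p$ \cite{DFH1}, and in separable polyhedral spaces
\cite{DFH2}. H\'ajek and Talponen \cite{HT} then proved that a separable
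space with one $C^k$ norm has a dense set of them, for each
$k\in\N\cup\{\infty\}$. Their proof uses functions that vanish on open
sets, and to our knowledge the analytic case has remained open. Our first
result settles it.

\begin{theorem}\label{norms}
Let $X$ be a separable Banach space with an equivalent analytic norm. Then
every equivalent norm on $X$ can be approximated by analytic norms.
\end{theorem}

The plan of the proof comes from Fonf, Pallar\'es, Smith and Troyanski
\cite[Theorem 4]{FPST}. They assemble a norm from countably many pieces,
multiplied by weights that decrease to $1$. Near a given point, the
weights leave only finitely many pieces active. For analytic functions
this is not enough. An inactive piece cannot vanish, and however small it
is, its singularities may come arbitrarily close to the point. We push the
singularities away by dilating the variable wherever the piece is
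inactive. A second decreasing sequence, again tending to $1$, decides
where to dilate (Lemma \ref{thresholds}). The dilation spoils convexity,
but only by an amount that can be repaired.

We turn to continuous maps. Kurzweil \cite{K} proved that a separable space
admits analytic approximation if it has a separating polynomial, that is,
a polynomial $P$ with $P(0)=0<\inf_{S_X}|P|$. Fry \cite{Fry} and Cepedello
Boiso and H\'ajek \cite{CH} treated uniformly continuous maps on $c_0$, and
the latter authors did so on all separable spaces with their property (K).
Recently, Wang \cite[Theorems 1.1 and 1.2]{W} answered two questions from
\cite{GJ} by proving analytic approximation in all spaces with a
separating polynomial, and in separable spaces with (K). Spaces with a
separating polynomial are superreflexive, and Wang's proof for them uses
projectional resolutions of the identity. A space with an analytic norm
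need not even be weakly compactly generated (Example \ref{JL}).

To handle such spaces we need uncountable pieces. In
\cite[Theorem 7]{FPST}, the pieces may be uncountable provided they are
$w^*$-locally relatively norm-compact. The following notion plays that
role here.

\begin{definition}
A family $(a_i)_{i\in I}$ of continuous real polynomials on $X$ is
\emph{summable} if there is $d\in\N$ such that each $a_i$ has degree at
most $d$ and
\[
\sum_{i\in I}|a_i(x)|\;\leq\; d(1+\n{x})^d,\qquad x\in X.
\]
It is \emph{$\sigma$-summable} if it is a countable union of summable
families. A \emph{locating family} consists of a $\sigma$-summable family
$(a_i)_{i\in I}$ of non-negative polynomials and points $y_i\in X$, such
that each $x\in X$ is in the closure of $\set{y_i}{a_i(x)>0}$.
\end{definition}

\begin{example}
For a finite set $F\subset\Gamma$, define
$a_F(x)=\prod_{\gamma\in F}x_\gamma^2$ on $\ell_2(\Gamma)$. The $a_F$ for
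which $F$ has a given cardinality form a summable family (compare
\cite[Example 6 (2)]{FPST}). Pairing $a_F$ with each rational vector
supported by $F$, we obtain a locating family.
\end{example}

Call $Q:X\to[0,\infty)$ \emph{separating} if $Q(0)=0$ and $Q(x)\geq1$
whenever $\n{x}\geq1$. The next result is an analytic counterpart of the
criteria of Toru\'nczyk and Haydon for smooth partitions of unity (see
\cite[Section VIII.3]{DGZ} and \cite{Hay}).

\begin{theorem}\label{criterion}
A Banach space admits analytic approximation if and only if it has a
separating analytic function and a locating family.
\end{theorem}

In a non-separable space, the difficulty is to find the locating family.
It turns out that the norm alone supplies one.

\begin{theorem}\label{locating}
Every Banach space with an equivalent analytic norm has a locating family.
\end{theorem}

Together, the two theorems give our second main result.

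\begin{corollary}\label{maps}
Every Banach space with an equivalent analytic norm, whatever its density,
admits analytic approximation.
\end{corollary}

\begin{proof}
If $Q$ is the function in Lemma \ref{Q} below, then $x\mapsto Q(2x)$ is
separating. Apply Theorems \ref{locating} and \ref{criterion}.
\end{proof}

The three theorems are proved in Sections \ref{s-norms} to
\ref{s-locating}. Section \ref{s-examples} contains examples and two
remaining questions.

\section{The proof of Theorem \ref{norms}}\label{s-norms}

We give the complexification $X_\C$ the norm
$\n{x+\mathrm{i}y}=\sup_\theta\n{x\cos\theta-y\sin\theta}$, for which real
operators keep their norms. For $x\in X$, the open balls of centre $x$ and
radius $r$ in $X$ and in $X_\C$ are denoted by $B(x,r)$ and $U(x,r)$. A map
defined on $B(x,r)$ is said to be \emph{holomorphic on} $U(x,r)$ if it has
a holomorphic extension to that ball. The extension is unique and is
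denoted by the same letter. A map is analytic precisely when such an $r$
exists at each point of its domain. We use two standard facts.

\begin{enumerate}
\item[(A)] A bounded map on $U(x,r)$ that is holomorphic on every
finite-dimensional section is holomorphic. In particular, so is the
pointwise limit of a uniformly bounded net of holomorphic maps
\cite[Chapter II]{Mu}.
\item[(B)] Let $f$ be an even, convex, analytic function on an open,
convex, symmetric subset of $X$, and let $c>f(0)$. If $\{f\leq c\}$ is
bounded and closed in $X$, then its Minkowski functional is an equivalent
analytic norm (see \cite[Lemma 5.23]{HJ}).
\end{enumerate}

\begin{lemma}\label{Q}
If $(X,\n{\cdot})$ has an equivalent analytic norm, then there is a convex,
Lipschitz, analytic function $Q:X\to[0,\infty)$ with $Q(0)=0$ and
$Q(x)\geq\n{x}-1$.
\end{lemma}

\begin{proof}
Let $|\cdot|\geq\n{\cdot}$ be an equivalent analytic norm. Take $e\in X$ and
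$f\in X^*$ with $|e|=|f|=f(e)=1$, and let $Px=x-f(x)e$. Then $|e+Px|\geq1$,
so
\[
Q_0(x)\;=\;|e+Px|+(1+f(x)^2)^{1/2}-2
\]
is analytic and non-negative. It is also convex and Lipschitz, $Q_0(0)=0$
and $Q_0(x)\geq|x|-3$. Put $Q(x)=Q_0(3x)/3$.
\end{proof}

Throughout the paper, $\tau_m=1+2^{-m}$. The next lemma shows why these
numbers are taken to be decreasing.

\begin{lemma}\label{thresholds}
Let $t_1\leq t_2\leq\cdots$ be analytic functions on $X$, and let $x\in X$
satisfy $\sup_m t_m(x)>1$. Consider the statement
\begin{equation}\label{above}
t_m\text{ is holomorphic on }U(x,r)\text{ and }\re t_m\geq\tau_m+2^{-m}
\text{ there.}
\end{equation}
Suppose that, for all large $m$ and all $r\in(0,1]$, \eqref{above} implies
that $t_{m+1}$ is holomorphic and $|t_{m+1}-t_m|\leq2^{-m}$ on $U(x,r)$.
Then there is $r\in(0,1]$ such that \eqref{above} holds for all large $m$.
\end{lemma}

\begin{proof}
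For large $m$ we have $t_m(x)>\tau_m+2^{-m}$, so \eqref{above} holds for
some $r$. Since $\tau_m=\tau_{m+1}+2^{-m-1}$, it passes from $m$ to $m+1$
with the same $r$.
\end{proof}

Now we describe the dilation. Let $\sigma(\zeta)=(1+e^{-\zeta})^{-1}$. For
real $\zeta$, each of $|\sigma'|$ and $|\sigma''|$ is at most
$\sigma(\zeta)$, and $0<\sigma(\zeta)\leq\min(1,e^\zeta)$. For
$\re\zeta\geq1$ we have $|\sigma(\zeta)-1|\leq2e^{-\re\zeta}$. Given an
analytic function $t$, write
\[
\Delta t(x,h)\;=\;|t''(x)[h,h]|+(t'(x)h)^2.
\]
Inequalities involving $\Delta t$ and second derivatives are meant to hold
in every direction $h$.

\begin{lemma}\label{dilation}
Let $u:X\to\R$ be convex, Lipschitz and analytic, and let $u(o)\neq0$.
There are constants $S,C\geq1$, depending only on $u$ and $o$, with the
following property. Given an analytic function $t$ on $X$, $a\in\R$ and
$N\geq1$, put
\[
\kappa=\sigma(N(t-a)),\qquad s=1+S\kappa,\qquad
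w(x)=s(x)\,u\Big(o+\frac{x-o}{s(x)}\Big).
\]
Then $w$ is analytic on $X$, and
\begin{enumerate}
\item $|w-u|\leq C\kappa$ on $B_X$, and $w\leq u$ if $u(o)<0$;
\item $w''\geq-CN^2\kappa\,\Delta t$ on $B_X$;
\item if $t$ is holomorphic on $U(x,r)\subset U(0,2)$ and
$N\re(t-a)\geq C$ there, then $w$ is holomorphic on $U(x,r)$, with
$|w|\leq C$ and $\sgn(u(o))\re w\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\bar u(x,s)=s\,u(o+(x-o)/s)$ and $d=2+\n{o}$. The function $u$ is
holomorphic and $\ell$-Lipschitz on $U(o,\rho)$, for some $\ell,\rho>0$.
Choose $S>\max(1,d/\rho)$ with $S|u(o)|\geq\ell d+1$. On the set where
$\n{z}<2$ and $|s-S-1|<1$, the function $\bar u$ is holomorphic and
$|\bar u(z,s)-s\,u(o)|\leq\ell d$. This gives (3), provided
$2Se^{-C}<1$ and $C\geq(S+2)|u(o)|+\ell d$.

On $X\times(0,\infty)$ the function $\bar u$ is jointly convex, being the
perspective of a convex function. With $y=o+(x-o)/s$, we have
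\[
\partial_s\bar u(x,s)\;=\;u(y)-u'(y)(y-o)\;\leq\;u(o),
\]
and this derivative is bounded on $B_X\times[1,\infty)$. As
$\bar u(x,1)=u(x)$, we get (1) for large $C$. By the chain rule and joint
convexity, $w''\geq\partial_s\bar u\cdot s''$. Since
$|s''|\leq SN^2\kappa\,\Delta t$, we get (2) as well.
\end{proof}

The main step is to glue convex analytic pieces without losing either
property.

\begin{proposition}\label{gluing}
Let $(X,\n{\cdot})$ be separable and have an equivalent analytic norm. For
$n\in\N$, let $u_n$ be a convex, Lipschitz, analytic function on $X$ with
$u_n(0)<0$, and let $\gamma_n>0$. Suppose that each point of $B(0,1)$ has a
neighbourhood that meets only finitely many of the sets
\[
A_n\;=\;\set{x\in B_X}{u_n(x)\geq-\gamma_n}.
\]
Then there is a lower semicontinuous convex function $G:B_X\to[0,\infty]$,
finite and analytic on $B(0,1)$, such that $G(x)\geq2$ if
$u_n(x)\geq\gamma_n$ for some $n$, and $G(x)\leq\frac12$ if
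$u_n(x)\leq-\gamma_n$ for all $n$.
\end{proposition}

\begin{proof}
Take $Q$ from Lemma \ref{Q}, with Lipschitz constant $L\geq1$. By
separability, we can cover $B(0,1)$ by balls $B(x_m,\rho_m/L)$, $m\in\N$,
such that each $O_m=B(x_m,4\rho_m)$ meets only finitely many $A_n$. The
function $v_m(x)=Q((x-x_m)/\rho_m)-2$ is at most $-1$ on
$B(x_m,\rho_m/L)$ and at least $1$ outside $O_m$. Pick $o_m\notin O_m$,
let $C_m$ be the constant of Lemma \ref{dilation} for $v_m$ and $o_m$, and
choose $N_m$ with
\[
N_m2^{-m}\geq C_m\qquad\text{and}\qquad C_m\exp(-N_m2^{-m-2})\leq\tfrac12.
\]
Put $t_1=0$. Given $t_m$, let $w_m$ be the function of Lemma
\ref{dilation} for $u=v_m$, $o=o_m$, $t=t_m$, $a=\tau_m$ and $N=N_m$, and
set
\[
t_{m+1}\;=\;t_m+\exp(-2(m+2)w_m).
\]
By part (1) of that lemma, $w_m$ is bounded on $B_X$ and
\begin{equation}\label{close}
|w_m(x)-v_m(x)|\leq\tfrac12\quad\text{if }x\in B_X\text{ and }
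t_m(x)\leq\tau_m-2^{-m-2}.
\end{equation}

\medskip\noindent\textbf{Claim 1.}
We have $t_m\leq\frac14$ on $B_X\setminus\bigcup_{i<m}O_i$. Each
$x\in B(0,1)$ is the centre of a ball $U_x\subset U(0,2)$ on which all the
$w_m$ are holomorphic and bounded, and on which $\re t_m\geq1$ and
$|w_m|\leq C_m$ for all large $m$.

\medskip
For the first statement, \eqref{close} and induction give $w_i(x)\geq\frac12$
and $t_{i+1}(x)-t_i(x)\leq2^{-i-2}$ for $i<m$. For the second, let
$x\in B(0,1)$ lie in $B(x_i,\rho_i/L)$. Either
$t_i(x)>\tau_i-2^{-i-2}$, or $w_i(x)\leq-\frac12$ by \eqref{close}. In both
cases $t_{i+1}(x)>1$. If \eqref{above} holds with $r\leq1$, then Lemma
\ref{dilation} (3) shows that $w_m$ is holomorphic on $U(x,r)$, with
$|w_m|\leq C_m$ and $\re w_m\geq1$. Hence $|t_{m+1}-t_m|\leq2^{-m}$ there.
So Lemma \ref{thresholds} applies. Shrinking the resulting ball takes care
of the finitely many remaining $w_m$.

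\medskip\noindent\textbf{Claim 2.}
For each $m$ there is a non-negative real polynomial $P_m$ in $m-1$
variables, such that $R_m=P_m(w_1,\dots,w_{m-1})$ satisfies
$R_m''\geq\Delta t_m$ on $B_X$.

\medskip
The argument is in the spirit of Hartman's work on differences of convex
functions \cite{Har}. All estimates are on $B_X$. Let
$V_m=\sum_{i<m}\Delta w_i$. Since the $w_i$ are bounded, $\Delta t_m$ is at
most a constant multiple of $V_m$. It is therefore enough to obtain
$R_m''\geq V_m$. Take $R_1=0$ and suppose that $R_m$ has been found. By
Lemma \ref{dilation} (2), $w_m''\geq-bV_m$ for some $b>0$. Choose $c$ and
$c'$ with $1\leq w_m+c\leq c'$. Considering the two possible signs of
$w_m''(x)[h,h]$, we see that
\[
\big((w_m+c)^2\big)''\;=\;2(w_m')^2+2(w_m+c)w_m''
\;\geq\;\Delta w_m-(2c'+1)bV_m.
\]
Thus $R_{m+1}=(w_m+c)^2+((2c'+1)b+1)R_m$ satisfies
$R_{m+1}''\geq V_{m+1}$, which proves the claim.

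\medskip
Let $\Lambda_m\geq1$ be a bound for $|P_m|$ on the complex polydisc of radii
$m+C_i+\sup_{B_X}|w_i|$, $i<m$. Then $0\leq R_m\leq\Lambda_m$ on $B_X$. By
Claim 1, for each $x\in B(0,1)$ we also have $|R_m|\leq\Lambda_m$ on $U_x$,
for all large $m$.

Let $m(n)$ be the largest $m\leq n$ such that $A_n\cap O_i=\varnothing$ for
all $i<m$. Then $m(n)\to\infty$. Fix $n$ and abbreviate
\[
m=m(n),\quad \gamma=\gamma_n,\quad \beta=\max(0,\sup\nolimits_{B_X}u_n),
\quad\eta=2^{-n-2}/\Lambda_m.
\]
For a large number $K$, let $w$, $\kappa$ and $C$ be given by Lemma
\ref{dilation} for $u=u_n$, $o=0$, $t=t_m$, $a=\frac34$ and
$N=2K(\beta+\gamma)$. Note that $C$ does not depend on $K$. Define
\[
G_n\;=\;e^{Kw}+\eta R_m.
\]

\medskip\noindent\textbf{Claim 3.}
If $K$ is large enough, then
\begin{enumerate}
\item[(i)] $G_n$ is convex on $B_X$;
\item[(ii)] on $B_X$, we have $G_n\geq2$ where $u_n\geq\gamma$, and
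$G_n\leq2^{-n-1}$ where $u_n\leq-\gamma$;
\item[(iii)] $G_n$ is holomorphic and $|G_n|\leq2^{-n-1}$ on each ball $U_x$
on which $\re t_m\geq1$ and $|R_m|\leq\Lambda_m$.
\end{enumerate}

\medskip
Recall that $w\leq u_n$. On $B_X\setminus A_n$ this gives
$e^{Kw}\kappa\leq e^{-K\gamma}$. On $A_n$ we have $t_m\leq\frac14$, so
$\kappa\leq e^{-N/2}$ and $e^{Kw}\kappa\leq e^{K\beta-N/2}=e^{-K\gamma}$.
Therefore, throughout $B_X$,
\[
(e^{Kw})''\;\geq\;Ke^{Kw}w''\;\geq\;-CKN^2e^{-K\gamma}\,\Delta t_m
\;\geq\;-CKN^2e^{-K\gamma}R_m''.
\]
The coefficient $CKN^2e^{-K\gamma}$ tends to $0$ as $K\to\infty$, so it is
eventually less than $\eta$. This proves (i). Where $u_n\geq\gamma$ we have
$w\geq\gamma-Ce^{-N/2}\geq\gamma/2$ for large $K$, and where
$u_n\leq-\gamma$ we have $G_n\leq e^{-K\gamma}+2^{-n-2}$. This proves (ii).
Finally, once $N\geq4C$, Lemma \ref{dilation} (3) gives $\re w\leq-1$ on
every ball as in (iii). There $|G_n|\leq e^{-K}+2^{-n-2}$, and (iii)
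follows.

\medskip
Put $G=\sum_nG_n$. The terms are non-negative, continuous and convex on
$B_X$, and (ii) gives the required bounds. Given $x\in B(0,1)$, (iii)
applies on $U_x$ for all large $n$. The remaining terms are analytic on
$X$, so $G$ is analytic near $x$.
\end{proof}

It remains to cut a given norm into pieces. Pieces of the form
$g+\eps\dist(\cdot,E)$ come from \cite{DFH1,HT}, and the smoothing of the
distance function below is a variant of a device in \cite{HT}.

\begin{proof}[Proof of Theorem \ref{norms}]
Let $\n{\cdot}$ be the norm to be approximated. Take $Q$ and $L$ as above,
fix $\eps\in(0,\frac13)$ and put $\delta_j=\eps2^{-j}$. Let
$E_1\subset E_2\subset\cdots$ be finite-dimensional subspaces with dense
union, and let $d_j=\dist(\cdot,E_j)$. Choose a Euclidean norm $|\cdot|_j$
on $E_j$ so small that $|y|_j^2\leq\delta_j$ when $\n{y}\leq2$, and define
\[
p_j(x)\;=\;\min_{y\in E_j}\Big(\delta_jQ\Big(\frac{x-y}{\delta_j}\Big)
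+|y|_j^2\Big).
\]
This function is convex and Lipschitz. The expression being minimized has
positive definite Hessian in $y$. So the minimizer is its only critical
point, and depends analytically on $x$ by the implicit function theorem.
Thus $p_j$ is analytic. A point of $E_j$ nearest to $x\in B_X$ has norm at
most $2$, whence
\[
d_j-\delta_j\;\leq\;p_j\;\leq\;Ld_j+\delta_j\qquad\text{on }B_X.
\]

As $X$ is separable and has a Fr\'echet smooth norm, $X^*$ is separable.
Hence $B_{X^*}$ is the union of non-empty sets $H_j$, $j\in\N$, of diameter
at most $2\eps$. Choose a finite set $D_j\subset H_j$ such that, for each
$f\in H_j$, some $g\in D_j$ satisfies $\|(f-g)|_{E_j}\|\leq\delta_j$. For
such $f$ and $g$ we have $f\leq g+2\eps d_j+2\delta_j$ on $B_X$. Our pieces
are
\[
u_{j,g}\;=\;g+2\eps p_j+4\delta_j-1,\qquad j\in\N,\ g\in D_j.
\]
If $\n{x}=1$, take $f\in B_{X^*}$ with $f(x)=1$, and $j$ and $g$ as above.
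Then
\begin{equation}\label{lower}
u_{j,g}(x)\;\geq\;2\delta_j-2\eps\delta_j\;\geq\;\delta_j.
\end{equation}
On the other hand, for all $j$, $g\in D_j$ and $x\in B_X$,
\begin{equation}\label{upper}
u_{j,g}(x)+\delta_j\;\leq\;\n{x}+2\eps Ld_j(x)+6\delta_j-1.
\end{equation}
The right-hand side is continuous, and decreases to $\n{x}-1$ as
$j\to\infty$. So each point of $B(0,1)$ has a neighbourhood on which
$u_{j,g}<-\delta_j$ for all but finitely many pairs $(j,g)$. Moreover,
\eqref{upper} gives $u_{j,g}\leq-\delta_j$ on $rB_X$, where
$r=(1-3\eps)/(1+2\eps L)$.

Apply Proposition \ref{gluing} to the functions $u_{j,g}$ and the numbers
$\delta_j$. The set
\[
B\;=\;\set{x\in B_X}{G(x)+G(-x)\leq\tfrac32}
\]
is closed, and lies in $B(0,1)$ by \eqref{lower}. On $rB_X$ we have
$G(x)+G(-x)\leq1$. By (B), the Minkowski functional of $B$ is an analytic
norm. It lies between $\n{\cdot}$ and $r^{-1}\n{\cdot}$, and $r\to1$ as
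$\eps\to0$.
\end{proof}

\section{The proof of Theorem \ref{criterion}}\label{s-criterion}

We first record some properties of summable families.

\begin{lemma}\label{summable}\mbox{}
\begin{enumerate}
\item A summable family $(a_i)_{i\in I}$ defines a holomorphic map from
$X_\C$ into complex $\ell_1(I)$, which is bounded on bounded sets.
\item If $(a_i)_{i\in I}$ is $\sigma$-summable, and so is
$(b_{ij})_{j\in J_i}$ for each $i$, then the products $a_ib_{ij}$ form a
$\sigma$-summable family.
\item If $(a_i)$ is $\sigma$-summable, $v\in X$ and $q\in\R$, then the
polynomials $x\mapsto a_i(v+qx)$ form a $\sigma$-summable family.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lagrange interpolation, there are $c_0,\dots,c_d\in\C$ such that
$a(x+\mathrm{i}y)=\sum_{j=0}^dc_ja(x+jy)$ for all polynomials $a$ of degree
at most $d$. So $\sum_i|a_i|$ is bounded on bounded subsets of $X_\C$, and
(1) follows from (A). For (2), split each $J_i$ into sets $J_{i,k}$,
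$k\in\N$, on which $(b_{ij})_j$ is summable with constant $d(i,k)$. Fix
$k$, $d$ and a summable piece $I'$ of $I$. The products with $i\in I'$,
$d(i,k)=d$ and $j\in J_{i,k}$ are summable, and there are only countably
many such choices. Part (3) is clear.
\end{proof}

As in \cite{K}, the approximating map will be a weighted average of values
of $f$.

\begin{proof}[Proof of Theorem \ref{criterion}]
\emph{Necessity.} If $g$ is analytic and $|g(x)-3\n{x}|<1$ on $X$, then
$(g-g(0))^2$ is separating. Next, fix $n$ and take a locally finite
partition of unity $(\varphi_j)_{j\in J}$ with $\varphi_j$ vanishing
outside a ball $B(y_j,1/n)$. It defines a continuous map
$\varphi:X\to\ell_1(J)$. Let $g=(g_j)$ be analytic with
$\n{g(x)-\varphi(x)}<1$ for all $x$. Since $\n{\varphi(x)}=1$, for each $x$
there is $j$ with $\varphi_j(x)>0$ and $g_j(x)\neq0$. Let
$(g_{m,j})_{j\in J}$ be the $m$th Taylor polynomial of $g$ at $0$. The
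analytic function $t\mapsto g_j(tx)$ is not identically zero, so
$g_{m,j}(x)\neq0$ for some $m$. For fixed $m$, the family
$(g_{m,j}^2)_{j\in J}$ is summable. The pairs $(g_{m,j}^2,y_j)$, collected
over all $n$ and $m$, form a locating family.

\emph{Sufficiency.} Let $Q$ be separating and analytic, and let
$(a_i,y_i)_{i\in I}$ be a locating family. Choose $\rho\in(0,1)$ such that
$Q$ is holomorphic and $|Q|\leq\frac12$ on $U(0,\rho)$. Let $\Omega$, $f$
and $\eps$ be given. Call $y\in X$ \emph{$r$-admissible} if
$\n{y}\leq1/r$, $B(y,2r)\subset\Omega$, and
\[
\n{f(x)}\leq1/r,\qquad\eps(x)\geq r,\qquad\n{f(x)-f(y)}<\eps(x)/2
\]
for all $x\in B(y,2r)$. If $x\in\Omega$ and $r$ is small, then every point
of $B(x,r)$ is $r$-admissible.

Split $I$ into countably many summable pieces. Enumerate by $n\in\N$ all
triples consisting of one such piece and two numbers $r_n$ and $\theta_n$
from $\set{1/k}{k\in\N}$. Let $I_n$ be the set of those $i$ in the piece
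for which $y_i$ is $r_n$-admissible, and let $s_n=\sum_{i\in I_n}a_i$. As
the family is locating, $\Omega$ is covered by the sets
\[
\Omega_n=\Big\{x\;:\;\frac{a_i(x)}{1+s_n(x)}\geq16\theta_n\text{ and }
\n{x-y_i}<\rho r_n\text{ for some }i\in I_n\Big\}.
\]
Put $C_n=2^{n+2}/r_n^2$ and $\eta_n=2^{-n-1}r_n/C_n$. Choose an integer
$M_n\geq8$ with $3e^{-(M_n-1)/4}\leq\theta_n\eta_n$. Given a positive
analytic function $\lambda$ on $X$, define, for $i\in I_n$,
\begin{gather*}
\alpha_i=\frac{\lambda a_i}{1+\lambda s_n},\qquad
\kappa_i=\frac{\alpha_i}{\alpha_i+\theta_n},\\
\beta_i(x)=\kappa_i(x)^2\exp\Big(\frac34-
Q\Big(\kappa_i(x)\frac{x-y_i}{r_n}\Big)\Big),\qquad
b_{n,i}=\beta_i^{M_n}.
\end{gather*}
Say that $(n,i)$ is \emph{far} from $x$ if $\n{x-y_i}\geq2r_n$.

\medskip\noindent\textbf{Claim.}
\begin{enumerate}
\item[(i)] For each $x\in X$, the sum of $b_{n,i}(x)$ over those $i$ for
which $(n,i)$ is far from $x$ is at most $\eta_n$.
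\item[(ii)] If $x\in\Omega_n$ and $\lambda(x)\geq1$, then
$b_{n,i}(x)\geq2$ for some $i$.
\item[(iii)] The map $(b_{n,i})_{i\in I_n}:X\to\ell_1(I_n)$ is analytic.
\item[(iv)] There is $\mu_n>0$, independent of $\lambda$, such that if
$\lambda$ is holomorphic and $|\lambda|\leq\mu_n$ on
$U(x,r)\subset U(0,n)$, then the map in (iii) is holomorphic and has norm
at most $\eta_n$ there.
\end{enumerate}

\medskip
Proof of (i): Let $(n,i)$ be far from $x$. If $\kappa_i(x)\geq\frac12$, then
the argument of $Q$ has norm at least $1$, so $\beta_i(x)\leq e^{-1/4}$.
Otherwise $\beta_i(x)\leq e^{3/4}/4<e^{-1/4}$. In any case
$\beta_i\leq3\kappa_i\leq3\alpha_i/\theta_n$. Since $\sum_i\alpha_i\leq1$,
the choice of $M_n$ gives (i).

Proof of (ii): For the index $i$ in the definition of $\Omega_n$, we have
$\alpha_i(x)\geq16\theta_n$, so $\frac{16}{17}\leq\kappa_i(x)<1$. The
argument of $Q$ has norm less than $\rho$. Thus
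$\beta_i(x)\geq(\frac{16}{17})^2e^{1/4}>1.1$, and $1.1^8>2$.

Proof of (iii) and (iv): Recall that $\n{y_i}\leq1/r_n$ on $I_n$. Hence,
given $R>0$, there are $\delta,K>0$ with the following property. If
$\alpha_i$ is holomorphic and $|\alpha_i|\leq\delta$ on
$U(x,r)\subset U(0,R)$, then $|\kappa_i|\leq2|\alpha_i|/\theta_n\leq1$ and
the argument of $Q$ stays in $U(0,\rho)$, so that $b_{n,i}$ is holomorphic
and $|b_{n,i}|\leq K|\alpha_i|$ there. By Lemma \ref{summable} (1),
$(\alpha_i)$ is a holomorphic $\ell_1$-valued map on a ball around any
$x\in X$. By continuity, on a smaller ball the sum of $|\alpha_i|$ outside
some finite set of indices is at most $\delta$. The finitely many other
$b_{n,i}$ are analytic, so (iii) follows from (A). For (iv), let $A$ bound
$\sum_i|a_i|$ on $U(0,n)$. If $\mu_nA\leq\frac12$, then
$\sum_i|\alpha_i|\leq2\mu_nA$, and we need only take $\mu_n$ small.

\medskip
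Choose $N_n>0$ with $\exp(-N_n2^{-n})\leq\mu_n$. Put $t_1=0$. Given $t_n$,
define the functions $b_{n,i}$ using
\[
\lambda\;=\;\exp(N_n(\tau_n-t_n)),\qquad\text{and set}\qquad
t_{n+1}\;=\;t_n+\sum_{i\in I_n}b_{n,i}.
\]
Each $t_n$ is analytic by (iii). Let $x\in\Omega_k$. Either
$t_k(x)\geq\tau_k$, or $\lambda(x)>1$ at stage $k$ and (ii) applies. In
both cases $t_{k+1}(x)>1$. If \eqref{above} holds with $r\leq1$ and
$m\geq\n{x}+1$, then $|\lambda|\leq\mu_m$ on $U(x,r)$ at stage $m$, so
(iv) applies. By Lemma \ref{thresholds}, there is one ball $U(x,r)$ on
which the conclusion of (iv) holds for all large $n$. As
$C_n\eta_n/r_n=2^{-n-1}$, the series
\[
D=\sum_nC_n\sum_{i\in I_n}b_{n,i}\qquad\text{and}\qquad
H=\sum_nC_n\sum_{i\in I_n}b_{n,i}f(y_i)
\]
define analytic maps on $\Omega$. We have $D>1$, so $g=H/D$ is analytic.

Finally, fix $x\in\Omega$. The sum of all the $b_{n,i}(x)$ exceeds $1$,
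and by (i) the far pairs contribute at most $\frac12$. So, for some $k$,
the pairs $(k,i)$ that are not far from $x$ contribute at least
$2^{-k-1}$. It follows that $D(x)\geq2/r_k^2$ and, by admissibility, that
$\eps(x)\geq r_k$ and $\n{f(x)}\leq1/r_k$. Now
\[
\n{g(x)-f(x)}\;\leq\;\frac1{D(x)}\sum_{n,i}C_nb_{n,i}(x)\n{f(y_i)-f(x)}.
\]
The pairs that are not far contribute less than $\eps(x)/2$. The far pairs
contribute at most
\[
\frac{r_k^2}{2}\sum_nC_n\eta_n\Big(\frac1{r_n}+\frac1{r_k}\Big)
\;\leq\;\frac{r_k}{2}\;\leq\;\frac{\eps(x)}2.\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{locating}}\label{s-locating}

In this section $\n{\cdot}$ is itself analytic. Its derivative
$J:X\setminus\{0\}\to S_{X^*}$ is then analytic too. Fix $e\in S_X$. For a
closed subspace $V$ containing $e$, let $E(V)$ be the closed linear span of
$J(V\setminus\{0\})$, and define the seminorm
\[
\n{x}_V\;=\;\sup\set{J(v)(x)}{v\in V\setminus\{0\}},\qquad x\in X.
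\]
It increases with $V$, and $\n{\cdot}_X=\n{\cdot}$. We call $V$
\emph{saturated} if $\n{f|_V}=\n{f}$ for all $f\in E(V)$. Subspaces of
this kind are familiar from the construction of projections on the dual of
an Asplund space \cite{FG}. Our polynomials will come from the increments
of $\n{\cdot}_V$ along chains of saturated subspaces.

\begin{lemma}\label{saturated}\mbox{}
\begin{enumerate}
\item The closure $V$ of the union of an upward directed family of
saturated subspaces $V_\alpha$ is saturated, and
$\n{x}_V=\sup_\alpha\n{x}_{V_\alpha}$.
\item A subset $A$ of a saturated subspace $W$ is contained in a saturated
subspace $V\subset W$ with $\dens V\leq\max(\#A,\aleph_0)$.
\item If $\n{x}_V=\n{x}\neq0$, then $J(x)\in E(V)$.
\item If $V$ is saturated and $J(z)\in E(V)$ for all non-zero
$z\in V+\R x$, then $x\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the continuity of $J$, which shows in particular
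that $\bigcup_\alpha E(V_\alpha)$ is dense in $E(V)$. For (2), let $V_0$ be
the closed span of $A\cup\{e\}$. By continuity,
$\dens E(V_n)\leq\dens V_n$, and $E(V_n)\subset E(W)$. So we can enlarge
$V_n$ to a closed subspace $V_{n+1}\subset W$ of the same density that is
$1$-norming for $E(V_n)$. The closure of $\bigcup_nV_n$ is saturated.

In (3), there are $v_n\in V$ with $J(v_n)(x)\to\n{x}$, and
$J(v_n)\to J(x)$ in norm by \v{S}mulyan's lemma. For (4), suppose that
$x\notin V$, and take a functional $f$ of norm one on $Z=V+\R x$ that
vanishes on $V$. By smoothness and the Bishop--Phelps theorem, there is
$z\in S_Z$ with $\n{J(z)|_Z-f}<1$. Then $\n{J(z)|_V}<1=\n{J(z)}$, contrary
to saturation.
\end{proof}

The seminorms $\n{\cdot}_V$ are analytic near $e$, with estimates that do
not depend on $V$. The proof follows the method of extending holomorphic
functions to the bidual by local reflexivity (see \cite{AB,LR}).

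\begin{lemma}\label{uniform}
There are $\rho\in(0,\frac12)$ and $M>0$ such that, for every saturated
$V$, the function $y\mapsto\n{e+y}_V$ is holomorphic on $U(0,\rho)$, and
bounded there by $M$.
\end{lemma}

\begin{proof}
Choose $\rho$ and $M$ so that $\nu(y)=\n{e+y}$ is holomorphic and bounded
by $M$ on $U(0,2\rho)$. Restriction to $V$ is an isometry on $E(V)$. By the
Bishop--Phelps theorem, it maps $J(V\setminus\{0\})$ onto a dense subset of
$S_{V^*}$, so it maps $E(V)$ onto $V^*$. Hence the formula
$(Sx)(f|_V)=f(x)$, $f\in E(V)$, defines an operator $S:X\to V^{**}$ with
$Se=e$ and $\n{Sx}=\n{x}_V\leq\n{x}$.

Let $F\subset X$ be a finite-dimensional subspace containing $e$, and let
$0<\delta<1$. The principle of local reflexivity gives a linear map
$T:S(F)\to V$ with $Te=e$ and
$(1-\delta)\n{\xi}\leq\n{T\xi}\leq(1+\delta)\n{\xi}$. The function
$\nu_{F,\delta}(z)=\nu(TSz)$ is holomorphic and bounded by $M$ on
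$F_\C\cap U(0,\rho)$. At real points,
$\nu_{F,\delta}(y)=\n{TS(e+y)}$ differs from $\n{e+y}_V$ by at most
$2\delta$. Take the pointwise limit along an ultrafilter for which $F$
increases to $X$ and $\delta\to0$. By Montel's theorem and (A), it is the
required extension.
\end{proof}

We keep $\rho$ and $M$ fixed from now on. The next lemma turns a bound at
real points into summability.

\begin{lemma}\label{taylor}
Let $(h_\alpha)$ be a family of holomorphic functions on $U(0,\rho)$, each
bounded by $2M$. Suppose that $h_\alpha\geq0$ and $\sum_\alpha
h_\alpha\leq2$ on $B(0,\rho)$. Let $h_{\alpha,m}$ be the $m$th Taylor
polynomial of $h_\alpha$ at $0$. Then $(h_{\alpha,m}^{2m+2})_\alpha$ is
summable for each $m\geq0$.
\end{lemma}

\begin{proof}
The case $m=0$ is clear, so let $m\geq1$. Fix $y\in X$ with
$\n{y}=\rho/2$ and a set $F$ of $k$ indices. The function
\[
\varphi(\zeta)\;=\;\sum_{\alpha\in F}\sgn(h_{\alpha,m}(y))\,h_\alpha(\zeta y)
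\]
is holomorphic and bounded by $2kM$ for $|\zeta|<2$. On $[0,1]$ it is real
and bounded by $2$. Let $0<s\leq1/m$. The mean value theorem for the $m$th
difference with step $s$ gives $\xi\in[0,ms]$ with
$|\varphi^{(m)}(\xi)|\leq2^{m+1}s^{-m}$. By Cauchy's estimate,
$|\varphi^{(m+1)}|\leq2kM(m+1)!$ on $[0,1]$. Therefore
\[
m!\sum_{\alpha\in F}|h_{\alpha,m}(y)|\;=\;\varphi^{(m)}(0)
\;\leq\;2^{m+1}s^{-m}+2kM(m+1)!\,ms.
\]
With $s=k^{-1/(m+1)}/m$, the sum is at most $Ck^{m/(m+1)}$, where $C$
depends only on $m$ and $M$. Thus fewer than $k$ of the numbers
$|h_{\alpha,m}(y)|$ exceed $Ck^{-1/(m+1)}$. It follows that
$\sum_\alpha h_{\alpha,m}(y)^{2m+2}\leq C^{2m+2}\sum_kk^{-2}$, and
homogeneity completes the proof.
\end{proof}

Induction on density is also used in \cite{W}, where it runs along a
projectional resolution of $X$. No projections on $X$ are needed below.

\begin{proof}[Proof of Theorem \ref{locating}]
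We begin by reducing the norm near $e$ to separable subspaces.

\medskip\noindent\textbf{Claim 1.}
For each saturated $W$ there are a $\sigma$-summable family
$(a_i)_{i\in I}$ of non-negative polynomials and separable saturated
subspaces $V_i$, such that
\begin{equation}\label{reduce}
\n{e+y}_W\;\leq\;\sup\set{\n{e+y}_{V_i}}{a_i(y)>0},\qquad y\in B(0,\rho).
\end{equation}

\medskip
We use induction on $\mu=\dens W$. If $W$ is separable, the single pair
$(1,W)$ will do. Otherwise, Lemma \ref{saturated} (1) and (2) give an
increasing chain $(W_\alpha)_{\alpha<\mu}$ of saturated subspaces of
density less than $\mu$, with union dense in $W$. We may take $W_0$
separable, and $W_\beta$ equal to the closure of
$\bigcup_{\alpha<\beta}W_\alpha$ at limit ordinals $\beta$. Put
\[
h_\alpha(y)\;=\;\n{e+y}_{W_{\alpha+1}}-\n{e+y}_{W_\alpha}.
\]
These functions are non-negative, and their sum is at most
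$\n{e+y}\leq2$ on $B(0,\rho)$. By Lemma \ref{uniform}, Lemma \ref{taylor}
applies to them. Let $(a_i^\alpha,V_i^\alpha)_i$ be the family given by the
inductive hypothesis for $W_{\alpha+1}$. For $W$ we take the pair
$(1,W_0)$, together with all the pairs
$(h_{\alpha,m}^{2m+2}a_i^\alpha,V_i^\alpha)$. The polynomials are
$\sigma$-summable by Lemma \ref{summable} (2).

Let $y\in B(0,\rho)$ and $c<\n{e+y}_W$. By Lemma \ref{saturated} (1), there
is a least $\beta$ with $\n{e+y}_{W_\beta}>c$, and it is not a limit
ordinal. If $\beta=0$, the pair $(1,W_0)$ shows that the supremum in
\eqref{reduce} exceeds $c$. If $\beta=\alpha+1$, then $h_\alpha(y)>0$, so
$h_{\alpha,m}(y)\neq0$ for some $m$. Also, some $i$ satisfies
$a_i^\alpha(y)>0$ and $\n{e+y}_{V_i^\alpha}>c$. Again the supremum exceeds
$c$, and the claim is proved.

\medskip
Fix the family $(a_i,V_i)_{i\in I}$ for $W=X$. For each separable saturated
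$V$, fix a countable dense subset $D(V)$ containing $0$. We define indexed
families $\mathcal F_0\subset\mathcal F_1\subset\cdots$ of pairs $(b,V)$,
where $b$ is a non-negative polynomial and $V$ is separable and saturated.
Let $\mathcal F_0$ consist of one such pair with $b=1$. To obtain
$\mathcal F_{k+1}$, we adjoin one new pair for each choice of
$(b,V),(b',V')\in\mathcal F_k$, $v\in D(V)$, $q\in\mathbb Q$ and $i\in I$.
Its polynomial is
\[
x\;\mapsto\;b(x)\,b'(x)\,a_i(v+qx),
\]
and its subspace is any separable saturated subspace containing $V$, $V'$
and $V_i$. By Lemma \ref{summable}, the polynomials in
$\mathcal F=\bigcup_k\mathcal F_k$ form a $\sigma$-summable family.

Fix $x\in X$. Call $V$ \emph{active} if $b(x)>0$ for some
$(b,V)\in\mathcal F$, and let $Z$ be the closure of the union of the active
subspaces.

\medskip\noindent\textbf{Claim 2.} We have $x\in Z$.

\medskip
By \eqref{reduce}, $a_i(0)>0$ for some $i$. Using this $i$ with $v=0$ and
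$q=0$, we see that the active subspaces are upward directed. So $Z$ is a
saturated subspace. Let $V$ be active, let $v\in D(V)$ and
$q\in\mathbb Q$, and suppose that $y=v+qx$ has norm less than $\rho$. By
construction, $V_i\subset Z$ whenever $a_i(y)>0$. Thus \eqref{reduce} gives
$\n{e+y}_Z=\n{e+y}$, and $J(e+y)\in E(Z)$ by Lemma \ref{saturated} (3).
These points $y$ are dense in $(Z+\R x)\cap B(0,\rho)$. Hence the
composition of $J$ with the quotient map $X^*\to X^*/E(Z)$ vanishes on a
neighbourhood of $e$ in $Z+\R x$.

Suppose that $x\notin Z$. Then $Z+\R x$ has dimension at least $2$, so its
non-zero points form a connected set. The composition is analytic, and
therefore vanishes on all of this set. Now Lemma \ref{saturated} (4) gives
$x\in Z$, a contradiction.

\medskip
By Claim 2, the pairs $(b,y)$, where $(b,V)\in\mathcal F$ and $y\in D(V)$,
form a locating family.
\end{proof}

\section{Applications and Examples}\label{s-examples}

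A space containing $c_0$ has no separating polynomial, because polynomials
on $c_0$ are weakly sequentially continuous \cite{P}. A space containing
$\ell_2$ is not isomorphically polyhedral, because polyhedral spaces are
$c_0$-saturated \cite{F}. So a space containing both is outside the scope
of the analytic results in \cite{DFH1,DFH2}. A non-separable space
containing $c_0$ is outside the scope of \cite[Theorems 1.1 and 1.2]{W}.

\begin{example}
Suppose that $X_1$ and $X_2$ have equivalent analytic norms, and take $Q_1$
and $Q_2$ from Lemma \ref{Q}. Applying (B) to
$\sum_{j=1,2}(Q_j(x_j)+Q_j(-x_j))$, we get an analytic norm on
$X_1\oplus X_2$. Thus every equivalent norm on $c_0\oplus\ell_2$ can be
approximated by analytic norms. The same is true of $E\oplus L_p[0,1]$,
where $p$ is even and $E$ is any separable polyhedral space, with or
without a basis. By Corollary \ref{maps}, $E\oplus L_p(\mu)$ admits
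analytic approximation for every measure $\mu$.
\end{example}

\begin{example}
Given an infinite set $\Gamma$ and $x:\Gamma\times\N\to\R$, let
\[
\Phi(x)\;=\;\sum_{\gamma\in\Gamma}\sum_{n=1}^\infty x(\gamma,n)^{2n}.
\]
Let $X$ be the Nakano space of all $x$ such that $\Phi(tx)<\infty$ for
every $t>0$, with unit ball $\{\Phi\leq1\}$. It contains $c_0$, and
$\ell_{2n}(\Gamma)$ for every $n$. Its norm is analytic, so Corollary
\ref{maps} applies to it, and so does Theorem \ref{norms} when $\Gamma$ is
countable.
\end{example}

\begin{proof}
If $x\in X$ and $z\in U(0,\frac13)$, then convexity gives
\[
\sum_{\gamma,n}|x(\gamma,n)+z(\gamma,n)|^{2n}\;\leq\;\tfrac13(\Phi(3x)+2).
\]
By (A), $\Phi$ is holomorphic on $U(x,\frac13)$. Now use (B).
\end{proof}

\begin{example}\label{JL}
Let $(N_\gamma)_{\gamma\in\Gamma}$ be an uncountable almost disjoint family
of infinite subsets of $\N$. For $x=y+\sum_\gamma c_\gamma\mathbf
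1_{N_\gamma}$, where $y\in c_0$ and the sum is finite, put
$qx=(c_\gamma)\in\ell_2(\Gamma)$. The Johnson--Lindenstrauss space $X$ is
the completion of these vectors in the norm
$\max(\n{x}_\infty,\n{qx}_2)$. It is not weakly compactly generated
\cite{JL}, but it has an equivalent analytic norm. Hence it admits
analytic approximation.
\end{example}

\begin{proof}
We have $\limsup_n|x_n|\leq\n{qx}_2$ for all $x\in X$. So the series in
\[
f(x)\;=\;\sum_{n=1}^\infty x_n^{2n}+4\n{qx}_2^2
\]
converges uniformly on a complex ball around each point of the open convex
set $\{\n{qx}_2<1\}$. The set $\{f\leq1\}$ is bounded. It lies in
$\{\n{qx}_2\leq\frac12\}$, so it is closed in $X$. Apply (B).
\end{proof}

\begin{remark}
In Corollary \ref{maps}, the analytic norm cannot be replaced by a
$C^\infty$ or polyhedral one. Indeed, $c_0(\Gamma)$ has norms of both
kinds, while every analytic function on it depends on countably many
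coordinates (see \cite{P,HJ}).

Two questions are left open. We do not know whether Theorem \ref{norms}
holds for non-separable spaces. Nor do we know whether a separating
analytic function always yields a locating family. Convexity is essential
to our proof of Theorem \ref{locating}, since it makes the increments
$h_\alpha$ non-negative. For the same reason, Corollary \ref{maps} does not
formally contain Wang's theorem, whose separating polynomials need not be
convex.
\end{remark}

\end{document}
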